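\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fK{\mathfrak{K}}
\newcommand\sC{\mathscr{C}}
\newcommand\sD{\mathscr{D}}
\newcommand\sG{\mathscr{G}}
\newcommand\sO{\mathscr{O}}
\newcommand\sS{\mathscr{S}}
\newcommand\uO{\underline{\mathscr{O}}}
\newcommand\bO{\bar{\mathscr{O}}}
\newcommand\eps{\varepsilon}
\newcommand\less{\setminus}
\newcommand\one{\mathbf{1}}
\newcommand\Lip{\mathrm{Lip}}
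\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A criterion for maximum principles]{A necessary and sufficient condition for maximum principles for boundary-degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a linear, second-order operator with non-negative characteristic form obeys the weak maximum principle with no condition imposed on a given portion of the boundary. The principal symbol is Lipschitz along that portion but need not vanish there. For subsolutions which are $C^1$ up to the boundary, with no smoothness of the boundary assumed, the principle holds if and only if a pointwise non-exit condition holds. On a Lipschitz boundary the same is true for subsolutions which are only Lipschitz, and the condition becomes explicit: almost everywhere, the boundary is characteristic and a tangential variant of the Fichera function is non-negative. We also prove a strong maximum principle. Counterexamples show that neither Lipschitz hypothesis, on the symbol or on the subsolution, can be relaxed in general to any weaker modulus of continuity, and that the result for Lipschitz subsolutions fails on general domains.
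\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the theory of Fichera \cite{Fichera} and Ole{\u\i}nik and Radkevi{\v c} \cite{OR}, the sign of the Fichera function decides whether a characteristic boundary portion needs Dirichlet data. Feehan \cite{Feehan1}, following Daskalopoulos and Hamilton \cite{DH}, showed that boundary regularity of the subsolution can replace such data whatever that sign may be. His weak and strong maximum principles \cite[Theorems 4.10, 5.1, and 5.4]{Feehan1} concern a $C^{1,\alpha}$ boundary portion on which the whole coefficient matrix $a$ vanishes and the drift does not point outward. They apply to the class $C^2_s$ of functions $u$ which are $C^1$ up to that portion and for which $\tr(aD^2u)$ tends to zero there. In \cite{Feehan2} he removed the last requirement, under regularity conditions on the coefficients. Operators for which only part of the symbol vanishes, along a boundary which may have edges and corners, are explicitly left aside in \cite[Section 1.2]{Feehan1}.

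In this article we treat these operators and find the exact condition under which boundary data may be omitted. Part \ref{part:C1} deals with $C^1$ subsolutions and assumes no smoothness of the boundary. Part \ref{part:Lip} deals with Lipschitz subsolutions and gives an explicit form of the condition on every Lipschitz boundary.

\subsection{Boundary value problems and the non-exit condition}
Let $\sO\subset\RR^d$ be open, let $\Sigma\subseteq\partial\sO$ be relatively open, and put $\uO:=\sO\cup\Sigma$. Let $\sS^+(d)$ be the set of non-negative symmetric $d\times d$ matrices and write $a:X=\tr(aX)$. Given $a:\uO\to\sS^+(d)$, $b:\uO\to\RR^d$, and $c,f:\uO\to\RR$, we set
\[
Lu:=a:D^2u+\langle b,Du\rangle,\qquad Au:=-Lu+cu,
\]
and study the inequality $Au\leq f$ on $\sO$ with boundary comparison on $\partial\sO\less\Sigma$ alone.

\begin{defn}[Non-exit boundary portion]
We call $\Sigma$ \emph{non-exit} if $L\varphi(x)\leq0$ whenever $x\in\Sigma$, $\varphi\in C^2(\RR^d)$, and $\varphi|_{\bO}$ has a local maximum at $x$.
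\end{defn}

Suppose that near each point of $\Sigma$, after a rotation, $\sO=\{x_d>\gamma(x')\}$ with $\gamma$ continuous. We call $\Sigma$ \emph{Lipschitz} if $\gamma$ is Lipschitz. We call it \emph{countably Lipschitz} if the domain of $\gamma$ is a countable union of sets on each of which $\gamma$ is Lipschitz; this permits cusps.

If $\Sigma$ and $a|_\Sigma$ are Lipschitz, then the inward unit normal $\vec n$ exists a.e. on $\Sigma$, and so does the vector $\Div_\Sigma a$ of tangential divergences of the rows of $a$. We define the \emph{tangential Fichera function} by
\[
\fb_\Sigma:=\langle b-\Div_\Sigma a,\vec n\rangle .
\]
We shall prove that such a portion is non-exit if and only if
\begin{equation}\label{eq:criterion}
a\vec n=0\quad\hbox{and}\quad\fb_\Sigma\geq0\qquad\hbox{a.e. on }\Sigma.
\end{equation}
In particular, nothing needs to be checked at edges and corners. If $a=0$ on $\Sigma$, then \eqref{eq:criterion} is Feehan's condition $\langle b,\vec n\rangle\geq0$. Where $\sO=\{\psi>0\}$ with $\psi\in C^2$ and $D\psi\neq0$, it reads $aD\psi=0$ and $L\psi\geq0$. For $a\in C^1$, the classical Fichera function is $\fb=\langle b-\Div a,\vec n\rangle$, and at characteristic points
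\[
\fb_\Sigma=\fb+\langle(D_{\vec n}a)\vec n,\vec n\rangle\geq\fb .
\]

\subsection{Examples}\label{subsec:examples}
The following operators are among those mentioned in \cite[Section 1.2]{Feehan1} and not covered by \cite{Feehan1,Feehan2}.

\begin{exmp}[Kimura operators]
On the simplex $\{x_i>0,\ \sum_ix_i<1\}$, let $a^{ij}=x_i\delta_{ij}-x_ix_j$ and let $b$ be continuous. Then \eqref{eq:criterion} says that $\langle b,\vec n\rangle\geq0$ on each face.
\end{exmp}

\begin{exmp}[Wishart operators]
Let $\sO$ be the cone of positive definite $n\times n$ matrices, and let $L$ generate the process $dX=\sqrt X\,dW+dW^T\sqrt X+\alpha I\,dt$. If $s_k$ is the $k$-th elementary symmetric function of the eigenvalues, then (see \cite{GMM})
\begin{equation}\label{eq:wishart}
Ls_{k+1}=(n-k)(\alpha-k)s_k,\qquad\langle aDs_n,Ds_n\rangle=2s_ns_{n-1}.
\end{equation}
Thus \eqref{eq:criterion} means $\alpha\geq n-1$, whereas $\fb\geq0$ means $\alpha\geq n+1$.
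\end{exmp}

\begin{exmp}[Keldy\v s and SABR operators]
Let $\sO=\{x_2>0\}$ near $\Sigma\subset\{x_2=0\}$. For $Lu=x_2^mu_{x_2x_2}+u_{x_1x_1}+\langle b,Du\rangle$ with $m\geq1$ and $b$ continuous, \eqref{eq:criterion} says that $b^2\geq0$ on $\Sigma$. It always holds for
\[
2Lu=x_2^{2\beta}e^{2x_1}u_{x_2x_2}+2\varrho\alpha x_2^\beta e^{x_1}u_{x_1x_2}+\alpha^2(u_{x_1x_1}-u_{x_1}),
\]
where $\alpha>0$, $|\varrho|<1$, and we take $\beta\geq1/2$.
\end{exmp}

\subsection{Properties of the coefficients}
The following is assumed throughout, except in the appendix. It asks for neither continuity nor ellipticity inside $\sO$.

\begin{hyp}\label{hyp}
The functions $a,b,c,f$ are locally bounded on $\uO$, and:
\begin{enumerate}
\item[(H1)] $b$, $c$, and $f$ are continuous at each point of $\Sigma$.
\item[(H2)] Each point of $\Sigma$ has a neighborhood $U$ such that $a$ is Lipschitz on $\Sigma\cap U$ and, for some constant $K$,
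\[
\big|\sqrt{a(x)}-\sqrt{a(y)}\big|^2\leq K|x-y|,\qquad\forall\,x\in\uO\cap U,\ y\in\Sigma\cap U.
\]
\item[(H3)] $a=0$ at those points of $\Sigma$, if any, which are interior to $\bO$.
\end{enumerate}
\end{hyp}

Condition (H2) holds whenever $a$ is locally Lipschitz, by \eqref{eq:sqrt} below, and it holds in all the examples above. Condition (H3) only excludes slits and punctures at which $a\neq0$. It is void if $\sO$ is the interior of its closure, and it holds for every open set in the setting of \cite{Feehan1}.

\subsection{Summary of main results and outline of the article}
Upper and lower stars denote upper and lower semicontinuous envelopes.

\begin{defn}[Subsolutions]
Let $u\in C(\uO)$ and $x\in\uO$. We say that \emph{$Au\leq f$ at $x$} if $(L\varphi-cu+f)^*(x)\geq0$ whenever $\varphi\in C^2(\RR^d)$ and $u-\varphi$ has a local maximum on $\uO$ at $x$. We call $u$ a \emph{subsolution} if this holds at every $x\in\sO$. We say that $u$ obeys the \emph{boundary inequality} if it holds at every $x\in\Sigma$.
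\end{defn}

Subsolutions include functions in $C^2(\sO)$ with $Au\leq f$ pointwise. For measurable coefficients they include functions in $W^{2,d}_{\loc}(\sO)$ with $Au\leq f$ a.e., by the Bony--Lions maximum principle \cite{Lions}.

Let $\fK_{\Lip}$ consist of those $u\in C(\uO)$ which are Lipschitz on a relative neighborhood of each point of $\Sigma$. Let $\fK_1\subset\fK_{\Lip}$ consist of those for which each $x^0\in\Sigma$ admits a vector $p$ with
\begin{equation}\label{eq:strict}
u(x)-u(y)=\langle p,x-y\rangle+o(|x-y|)\quad\hbox{as }x,y\to x^0\hbox{ in }\uO.
\end{equation}
The class $\fK_1$ contains the restrictions of functions in $C^1(\RR^d)$. If $\Sigma$ is Lipschitz, it contains every function whose gradient extends continuously to $\uO$, and hence the class $C^2_s$.

Adapting the terminology of \cite{Feehan1}, we say that $A$ has the \emph{weak maximum principle property for} a class $\fK$ if every subsolution $u\in\fK$ of $Au\leq0$ with $u^*\leq0$ on $\partial\sO\less\Sigma$ obeys $u\leq0$ on $\sO$.

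\begin{thm}[Characterization of the weak maximum principle property]\label{thm:main}
Let $\sO\subset\RR^d$ be a bounded open subset, assume Hypothesis \ref{hyp}, and let $c\geq c_0$ for a constant $c_0>0$. Then the following are equivalent.
\begin{enumerate}
\item The boundary portion $\Sigma$ is non-exit.
\item $A$ has the weak maximum principle property for $C_0^\infty(\RR^d)$.
\item $A$ has the weak maximum principle property for $\fK_1$.
\end{enumerate}
If $\Sigma$ is countably Lipschitz, they are equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $A$ has the weak maximum principle property for $\fK_{\Lip}$.
\end{enumerate}
If $\Sigma$ is Lipschitz and $d\geq2$, they are also equivalent to \eqref{eq:criterion}.
\end{thm}

Section \ref{sec:applications} shows that (2) implies (1) and derives maximum principles from the boundary inequality. These include a weak maximum principle on unbounded sets (Theorem \ref{thm:weak}), one for $c\geq0$, and a strong maximum principle (Theorem \ref{thm:strong} and Corollary \ref{cor:strong}). The boundary inequality is proved for $\fK_1$ in Section \ref{sec:C1} and for $\fK_{\Lip}$ in Section \ref{sec:Lip}. Section \ref{sec:criterion} establishes \eqref{eq:criterion} and completes the proof of Theorem \ref{thm:main}. Its main step is Theorem \ref{thm:equivalence}: for Lipschitz functions and Lipschitz $a\geq0$, viscosity and distributional subsolutions coincide.

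Appendix \ref{sec:counter} shows that the hypotheses are sharp. Given any modulus of continuity $\omega$ with $\omega(r)/r\to\infty$, Item (4) can fail for functions with modulus $\omega$, and Item (3) can fail if $a$ has only modulus $\omega$. Item (4) can also fail on a planar domain whose boundary is not a graph. We do not know whether (1) implies (4) when $\gamma$ is merely continuous.

\subsection{Comparison with previous research}
The closest results are those of \cite{Feehan1,Feehan2}. Compared with \cite{Feehan2}, we no longer need $a$ to vanish on $\Sigma$, or $\Sigma$ to be $C^{1,\alpha}$, or, on Lipschitz boundaries, $u$ to be $C^1$; and our condition is necessary. The theorems for $C^2_s$ in \cite{Feehan1} prescribe no rate of vanishing for $a$, so they are contained in ours only under Hypothesis \ref{hyp}. Some rate is unavoidable for $C^1$ functions: for $Lu=\sqrt x\,u''$, the function $x^{3/2}-x$ obeys $Lu>0$ and has a local maximum at $x=0$.

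Epstein and Mazzeo \cite{EM} prove maximum principles for Kimura operators on manifolds with corners, under second-order boundary conditions. Bardi, Cesaroni, and Rossi \cite{BCR} omit boundary data on smooth domains by means of barriers which blow up at the boundary, so that the diffusion does not reach it. In our setting the diffusion may reach $\Sigma$ and remain there. Zhu \cite{Zhu} has recently replaced boundary data by a monotonicity assumption for Bellman equations on a half-line.

The boundary inequality has the form of Soner's state constraint condition \cite{Soner}. Results of this kind for smooth boundaries and Lipschitz $\sqrt a$ go back to Barles and Burdeau \cite{BB}. The non-exit condition is the classical positive maximum principle, which characterizes stochastic invariance of closed sets; see Bardi and Jensen \cite{BJ}. Abi Jaber, Bouchard, and Illand \cite{ABI} give a first-order form of it, to be checked at every boundary point, when $a\in C^{1,1}$. Ishii \cite{Ishii} proved the equivalence of viscosity and distributional subsolutions for continuous functions when $a\in C^{1,1}$ has a $C^1$ square root.

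Several of our tools are borrowed. Doubling of variables and sup-convolution come from viscosity theory \cite{CIL}, and the use of exterior normals and tangent vector fields from Bony \cite{Bony}. The choice of an almost extremal gradient in Lemma \ref{lem:dichotomy} was suggested by Preiss's method for finding points of differentiability \cite{Preiss}. A splitting of $a$ similar to that in Section \ref{sec:criterion} appears in \cite{ABI}, and \eqref{eq:flow} is an energy estimate of the type used by Le Bris and Lions \cite{LBL}.

\subsection{Notation and conventions}
Matrices carry the Hilbert--Schmidt norm, and $C$ denotes a constant which may change from line to line. A \emph{limit value} of $a$ at $x$ is a limit of $a(x_k)$ with $x_k\to x$, where $x_k=x$ is allowed.

Let $u$ be continuous on a locally compact set $Z\subset\RR^m$. A \emph{jet} of $u$ at $x\in Z$ is a pair $(D\varphi(x),D^2\varphi(x))$, where $\varphi\in C^2$ and $u-\varphi$ has a local maximum on $Z$ at $x$. By adding $|\cdot-x|^4$ and a constant to $\varphi$, we can make this maximum strict and equal to zero. A \emph{limiting jet} at $x$ is a limit of jets at points tending to $x$. The inequality $Lu\geq g$ holds \emph{in the viscosity sense} if $(a:X+\langle b,p\rangle-g)^*(x)\geq0$ for every jet $(p,X)$ at every point $x$ considered.

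\part{Weak and strong maximum principles on general open subsets}\label{part:C1}

\section{Applications of the boundary inequality}\label{sec:applications}
The maximum principles in this section concern subsolutions which obey the boundary inequality. If $\Sigma$ is non-exit, they apply to every subsolution in $\fK_1$ (Theorem \ref{thm:C1}). If $\Sigma$ is also countably Lipschitz, they apply to every subsolution in $\fK_{\Lip}$ (Theorem \ref{thm:Lip}).

\subsection{Weak maximum principle}

\begin{thm}[Weak maximum principle on bounded and unbounded open subsets]\label{thm:weak}
Let $c\geq c_0>0$. If $\sO$ is unbounded, assume that $\tr a+\langle b,x\rangle\leq K(1+|x|^2)$ on $\uO$ for some $K>0$ and that $\sup u<\infty$. If $u$ is a subsolution of $Au\leq f$ obeying the boundary inequality, then
\[
u\leq M:=\max\Big\{0,\ \frac1{c_0}\sup_{\sO}f,\ \sup_{\partial\sO\less\Sigma}u^*\Big\}\quad\hbox{on }\sO.
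\]
\end{thm}

\begin{proof}
Assume $M<\infty$. Take $\varphi=\eps\log(1+|x|^2)$, or $\varphi=0$ and $K=0$ if $\sO$ is bounded. Then $L\varphi\leq2K\eps$, and $u^*-\varphi$ attains its maximum over $\bO$ at some $x$. If $x\notin\uO$, then $u^*(x)\leq M$. If $x\in\uO$, then $(cu-f)_*(x)\leq2K\eps$, so $u(x)\leq M+2K\eps/c_0$. Hence $u\leq M+2K\eps/c_0+\varphi$, and we let $\eps\to0$.
\end{proof}

\begin{prop}[Necessity of the non-exit condition]\label{prop:necessity}
If $\Sigma$ is not non-exit, there is $u\in C_0^\infty(\RR^d)$ with $Au\leq0$ on $\sO$, $u=0$ on $\partial\sO\less\Sigma$, and $\sup_{\sO}u>0$.
\end{prop}

\begin{proof}
Take $x^0\in\Sigma$ and a function violating the definition at $x^0$. Subtracting a constant and a small multiple of $|x-x^0|^2$ from its second Taylor polynomial, we obtain a polynomial $\varphi$ and a closed ball $B$ about $x^0$ with the following properties: $B\cap\partial\sO\subset\Sigma$, $\varphi(x^0)=0$, $\varphi<0$ elsewhere on $\bO\cap B$, and $L\varphi\geq\mu>0$ on $\bO\cap B$.

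Let $G\geq0$ be smooth and convex, vanishing exactly on $(-\infty,0]$. For small $k>0$, the function $u=G(\varphi+k)$ vanishes near $\bO\cap\partial B$, so it can be cut off without changing it on $\bO\cap B$. Since $G(t)\leq tG'(t)$, we have $Au\leq G'(\varphi+k)(k|c|-\mu)\leq0$ on $\sO\cap B$.
\end{proof}

\subsection{Strong maximum principle}
We call a non-empty, relatively closed set $F\subset\uO$ a \emph{trap} if $(L\varphi)_*(x)\leq0$ whenever $\varphi\in C^2(\RR^d)$ and $\varphi|_F$ has a local maximum at $x\in F$.

\begin{thm}[Propagation of maxima up to the boundary]\label{thm:strong}
Let $u$ be a subsolution of $Au\leq0$ obeying the boundary inequality. Suppose that $u$ attains its supremum $M$ in $\uO$ and that $cM\geq0$. Then $F=\{u=M\}$ is a trap and $(cM)_*=0$ on $F$.
\end{thm}

\begin{proof}
Let $\varphi|_F$ have a local maximum at $x$, which we may take to be strict. Maximize $k(u-M)+\varphi$ over a small compact neighborhood of $x$ in $\uO$. As $k\to\infty$, the maximum points obey $x_k\to x$ and $k(u(x_k)-M)\to0$. By hypothesis $(L\varphi+kcu)_*(x_k)\leq0$, so $(L\varphi+cM)_*(x_k)\leq o(1)$. Therefore $(L\varphi+cM)_*(x)\leq0$. This gives the first assertion and, with $\varphi=0$, the second.
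\end{proof}

\begin{cor}[Strong and weak maximum principles for $c\geq0$]\label{cor:strong}
Let $c\geq0$, and let $u$ be a subsolution of $Au\leq0$ obeying the boundary inequality.
\begin{enumerate}
\item Suppose that $\sO$ is connected, $a$ is locally uniformly positive definite on $\sO$, and $\Sigma$ contains no trap. If $u$ attains a non-negative global maximum in $\uO$, then $u$ is constant.
\item Suppose that $\sO$ is bounded and that $c_*$ vanishes identically on no compact trap. If $u^*\leq0$ on $\partial\sO\less\Sigma$, then $u\leq0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the trap $F$ meets $\sO$. If it does not contain $\sO$, some ball $B(z,R)\subset\sO\less F$ touches $F$ at a point $x\in\sO$. Then $\varphi=e^{-k|\cdot-z|^2}$ is maximal on $F$ at $x$, while $(L\varphi)_*(x)>0$ for large $k$, a contradiction. In (2), a positive supremum would be attained on a compact trap on which $c_*=0$.
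\end{proof}

\begin{rmk}[Absence of traps]
There is no compact trap if some $\psi\in C^2(\RR^d)$ has $(L\psi)_*>0$ on $\uO$. There is no trap in $\Sigma$ in either of the following cases.

First, suppose that $a=0$ on $\Sigma$ and that no integral curve of $b$, constant or not, lies in $\Sigma$. This includes the hypothesis $\langle b,\vec n\rangle>0$ of \cite[Theorem 4.10]{Feehan1}. A trap in $\Sigma$ would obey $\langle b,\nu\rangle\leq0$ for all its proximal normals $\nu$, and so would contain an integral curve by Nagumo's theorem \cite[Chapter 4]{CLSW}.

Second, suppose that $\Sigma$ is a countable union of compact sets $Z_j$, with functions $\psi_j\in C^2$ such that $\psi_j=0$ and $L\psi_j>0$ on $Z_j$. By Baire's theorem, a non-empty relatively open part of a trap in $\Sigma$ would lie in one $Z_j$, and $\psi_j$ would have a local maximum on the trap there. This covers Kimura operators with strictly inward drift and, by \eqref{eq:wishart}, Wishart operators with $\alpha>n-1$.
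\end{rmk}

\section{The boundary inequality for $C^1$ functions}\label{sec:C1}

\subsection{Preliminaries}
Let $\alpha,\alpha'\in\sS^+(m)$ have eigenvalues $\lambda_i,\lambda_j'$ and orthonormal eigenvectors $\xi_i,\xi_j'$. For any function $h$,
\[
|h(\alpha)-h(\alpha')|^2=\sum_{i,j}\big(h(\lambda_i)-h(\lambda_j')\big)^2\langle\xi_i,\xi_j'\rangle^2.
\]
Taking for $h$ the square root and the identity gives the standard inequalities
\begin{align}
|\sqrt\alpha-\sqrt{\alpha'}|^2&\leq\sqrt m\,|\alpha-\alpha'|,\label{eq:sqrt}\\
|\sqrt\alpha-\sqrt{\alpha'}|^2&\leq\lambda^{-1}|\alpha-\alpha'|^2\quad\hbox{if neither matrix has an eigenvalue in }(0,\lambda).\label{eq:gap}
\end{align}
For a $C^2$ function $\Phi(x,y)$, put
\[
\sG_{\alpha,\alpha'}\Phi:=\sum_{i=1}^m\langle D^2\Phi\,\zeta_i,\zeta_i\rangle,\qquad\zeta_i:=(\sqrt\alpha\,e_i,\sqrt{\alpha'}e_i).
\]
For $\Phi=\frac12|x-y|^2$, this equals $|\sqrt\alpha-\sqrt{\alpha'}|^2$.

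\begin{lem}[Theorem on sums]\label{lem:sums}
Let $u_1,u_2$ be continuous on locally compact subsets of $\RR^m$, let $\Phi$ be $C^2$ near $(x,y)$, and let $\eps>0$.
\begin{enumerate}
\item If $u_1(x')+u_2(y')-\Phi(x',y')$ has a local maximum at $(x,y)$, there are limiting jets $(D_x\Phi,X)$ of $u_1$ at $x$ and $(D_y\Phi,Y)$ of $u_2$ at $y$ such that
\[
\alpha:X+\alpha':Y\leq\sG_{\alpha,\alpha'}\Phi+\eps\tr(\alpha+\alpha'),\qquad\forall\,\alpha,\alpha'\in\sS^+(m).
\]
\item Suppose that $v(x')\geq u_2(y')-\Phi(x',y')$ near $(x,y)$, with equality at $(x,y)$, and that $v$ has a second-order Taylor expansion at $x$. Then $Dv(x)=-D_x\Phi$, and there is a limiting jet $(D_y\Phi,Y)$ of $u_2$ at $y$ such that
\[
\alpha:D^2v(x)\geq\alpha':Y-\sG_{\alpha,\alpha'}\Phi-\eps\tr(\alpha+\alpha'),\qquad\forall\,\alpha,\alpha'\in\sS^+(m).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 3.2]{CIL}, there are limiting jets with $\operatorname{diag}(X,Y)\leq D^2\Phi+\eps I$. Evaluating on the $\zeta_i$ gives (1). For (2), apply (1) with $-u_1$ equal to the Taylor polynomial of $v$ plus a small multiple of $|\cdot-x|^2$.
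\end{proof}

A locally semiconvex function $v$ has a second-order Taylor expansion a.e., and its distributional Hessian is a measure with density $D^2v$ and non-negative singular part \cite[Chapter 6]{EG}. Hence, for Lipschitz $\alpha$ with values in $\sS^+(m)$,
\begin{equation}\label{eq:semiconvex}
\Div(\alpha Dv)\geq\alpha:D^2v+\langle\Div\alpha,Dv\rangle
\end{equation}
as distributions, where the right side is the function defined a.e. Distributional inequalities of this kind may be tested with non-negative Lipschitz functions of compact support.

\begin{lem}[Absence of boundary flux]\label{lem:energy}
Let $\Omega\subsetneq\RR^m$ be open, $\delta=\dist(\cdot,\RR^m\less\Omega)$, and $z\in\bar\Omega$. Let $w$ and $\alpha\geq0$ be Lipschitz near $z$. Suppose that, on $\Omega$ near $z$,
\[
|\alpha D\delta|\leq C\delta\ \hbox{ a.e.}\qquad\hbox{and}\qquad\Div(\alpha Dw)\geq\mu
\]
for a constant $\mu>0$. Then $w|_{\bar\Omega}$ does not have a strict local maximum at $z$.
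\end{lem}

The first assumption is automatic when $z\in\Omega$.

\begin{proof}
Suppose it does. For small $k>0$, the function $\psi=(w-w(z)+k)^+$ vanishes near $\bar\Omega\cap\partial B$, where $B$ is a small ball about $z$. Test on $\Omega\cap B$ with $\psi\chi_t$, where $\chi_t=\min\{1,(\delta/t-1)^+\}$. Since $\langle\alpha Dw,D\psi\rangle\geq0$ and $|\alpha D\chi_t|\leq2C$,
\[
\mu\int_{\Omega\cap B}\psi\chi_t\leq-\int_{\Omega\cap B}\psi\langle Dw,\alpha D\chi_t\rangle\leq C'\,\big|B\cap\{0<\delta<2t\}\big|.
\]
The right side tends to zero with $t$. So $\psi=0$ on $\Omega\cap B$, contradicting $\psi(z)=k$.
\end{proof}

\subsection{Tangency and a regularized distance}\label{subsec:tangency}
For the rest of this section, $\Sigma$ is non-exit and $x^0\in\Sigma$ is fixed. Choose a closed ball $B_0$ about $x^0$ on which (H2) holds and with $B_0\cap\partial\sO\subset\Sigma$. Extend $b$ from $\Sigma\cap B_0$ to a bounded continuous $\bar b$ on $\RR^d$. Extend $a$ from $\Sigma\cap B_0$ to a bounded Lipschitz map $\bar a:\RR^d\to\sS^+(d)$, by extending each entry and projecting onto a large compact convex subset of $\sS^+(d)$. Let $\delta=\dist(\cdot,\RR^d\less\sO)$. Comparing with a boundary point nearest to $x$, we obtain from (H2) and \eqref{eq:sqrt}, for $x,y\in\uO$ near $x^0$,
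\begin{equation}\label{eq:compare}
\big|\sqrt{\bar a(x)}-\sqrt{a(y)}\big|^2+\big|\sqrt{a(x)}-\sqrt{a(y)}\big|^2\leq C\big(|x-y|+\delta(x)\big).
\end{equation}

\begin{lem}[Tangency]\label{lem:tangency}
For $\xi\in\RR^d$ and smooth $\zeta$ supported in $B_0$, the flow of $\zeta\bar a\xi$ preserves the boundary of $\bO$. Moreover,
\begin{equation}\label{eq:tangency}
|\bar aD\delta|\leq C\delta\quad\hbox{a.e. on $\sO$ near }x^0.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $y\in\Sigma$ and that the ball $B(y+\nu,|\nu|)$ misses $\bO$. Apply the non-exit condition to $e^{-k|\cdot-y-\nu|^2}$ and let $k\to\infty$ to get $a(y)\nu=0$. By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony}, a Lipschitz vector field orthogonal to all such exterior normals of a closed set has a flow which preserves that set in both time directions. The flow consists of homeomorphisms, so it preserves the boundary of $\bO$.

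Now suppose that $y\in\Sigma$ is near $x^0$ and $B(y+\nu,|\nu|)\subset\sO$. We claim that $a(y)\nu=0$ again. If $y$ is interior to $\bO$, this is (H3). Otherwise $y$ lies on the boundary of $\bO$. If $\langle a(y)\nu,\nu\rangle>0$, the flow of $\zeta\bar a\nu$ with $\zeta(y)=1$ would carry $y$ into the ball, which is impossible.

Finally, if $\delta$ is differentiable at $x\in\sO$ and $y$ is the nearest boundary point, then $D\delta(x)=(x-y)/\delta(x)$. So $a(y)D\delta(x)=0$, and \eqref{eq:tangency} follows.
\end{proof}

\begin{lem}[Regularized distance]\label{lem:rho}
There is a Lipschitz function $\rho$ on $\RR^d$, smooth on $\sO$, with $\delta/C\leq\rho\leq\delta$ and the following property. If $x\in\sO$ is near $x^0$, and $\alpha$ is either $\bar a(x)$ or a limit value of $a$ at $x$, then
\[
\langle\alpha D\rho(x),D\rho(x)\rangle\leq C\delta(x),\qquad|\alpha:D^2\rho(x)|\leq C.
\]
\end{lem}

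\begin{proof}
Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $[3/4,3]$, and supported in $[1/2,4]$. For $t\in2^{\mathbb Z}$, put $g_t=t\chi(\delta/t)$ and $\rho_t=\phi_t*g_t$, where $\phi_t$ is the standard mollifier supported in $B(0,t/4)$. On the support of $\rho_t$ we have $t/4\leq\delta\leq5t$, and $\rho_t=t$ where $t\leq\delta\leq2t$. So a small multiple $\rho$ of $\sum_t\rho_t$ is Lipschitz and obeys $\delta/C\leq\rho\leq\delta$, and it suffices to estimate each $\rho_t$.

Let $x$ be in the support of $\rho_t$ and put $\sigma=\sqrt{\bar a(x)}$. By \eqref{eq:tangency}, $|\sigma^2Dg_t|\leq Ct$ a.e. on $B(x,t/4)$. As $|Dg_t|\leq C$, also $|\sigma Dg_t|\leq C\sqrt t$ there. Placing one derivative on $g_t$ and the other on $\phi_t$, we obtain at $x$
\[
|\sigma^jD\rho_t|\leq Ct^{j/2},\qquad|\sigma^jD^2\rho_t|\leq Ct^{j/2-1},\qquad j=0,1,2.
\]
By \eqref{eq:compare}, $\alpha=(\sigma+R)^2$ with $R$ symmetric and $|R|\leq C\sqrt t$. Expanding the square gives both estimates.
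\end{proof}

\subsection{The boundary inequality up to a bounded error}
The next result is the main estimate of Part \ref{part:C1}. Its error term depends on the Lipschitz constant of $u$ and not on the test function.

\begin{prop}[Bounded error]\label{prop:bounded}
There are a neighborhood $U_0$ of $x^0$ and a constant $C$ with the following property. Let $U\subset U_0$ be open, $\Lambda>0$, and $g_0\in\RR$. Let $u$ be $\Lambda$-Lipschitz on $\bO\cap U$, with $Lu\geq g_0$ on $\sO\cap U$ in the viscosity sense. If $\varphi\in C^2$ and $u-\varphi$ has a local maximum on $\bO$ at $x^1\in\Sigma\cap U$, then
\[
L\varphi(x^1)\geq g_0-C\Lambda.
\]
\end{prop}

\begin{proof}
Assume that the maximum is strict and equal to zero, and extend $u$ to a $\Lambda$-Lipschitz function on $\RR^d$. The constants $C$ below do not depend on $U,u,\Lambda,g_0$, or $\varphi$.

\setcounter{step}{0}
\begin{step}[Regularization at the scale of the distance]
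Define
\[
v(x):=\max_{y\in\RR^d}\{u(y)-3\Lambda\Psi(x,y)\},\qquad\Psi(x,y):=\sqrt{|x-y|^2+\rho(x)^2}.
\]
Then $v$ is $C\Lambda$-Lipschitz, $v\leq u$, $v=u$ off $\sO$, and $v$ is locally semiconvex on $\sO$. Let $x\in\sO$ be a point near $x^1$ where $v$ has a second-order expansion, and let $y$ be a maximizer. Since $u$ is $\Lambda$-Lipschitz, $3|D_y\Psi|\leq1$. Thus $|x-y|\leq\rho(x)/\sqrt8<\delta(x)/2$, and $y\in\sO\cap U$.

The Hessian of the Euclidean norm at $z$ is at most $I/|z|$. So for $\alpha=\bar a(x)$ and any limit value $\alpha'$ of $a$ at $y$, Lemma \ref{lem:rho} and \eqref{eq:compare} give
\[
\sG_{\alpha,\alpha'}\Psi\leq\frac{|\sqrt\alpha-\sqrt{\alpha'}|^2+\langle\alpha D\rho,D\rho\rangle+\rho\,\alpha:D^2\rho}{\Psi}\leq C.
\]
Each limiting jet $(p,Y)$ of $u$ at $y$ has $|p|\leq\Lambda$, and so obeys $\alpha':Y\geq g_0-C\Lambda$ for some such $\alpha'$. Lemma \ref{lem:sums}(2) yields $\bar a(x):D^2v(x)\geq g_0-C\Lambda$. By \eqref{eq:semiconvex},
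\begin{equation}\label{eq:vdist}
\Div(\bar aDv)\geq g_0-C\Lambda\quad\hbox{on $\sO$ near }x^1.
\end{equation}
\end{step}

\begin{step}[Jets of $v$ on the closure]
Suppose that $\psi\in C^2$ and that $v-\psi$ has a strict local maximum on $\bO$ at a point $z$ near $x^1$. By \eqref{eq:vdist},
\[
\Div\big(\bar aD(v-\psi)\big)\geq g_0-C\Lambda-\bar a:D^2\psi-C|D\psi|.
\]
By Lemma \ref{lem:energy} and \eqref{eq:tangency}, the right side is not positive at $z$. Hence every limiting jet $(q,X)$ of $v|_{\bO}$ at a point $z$ near $x^1$ obeys
\begin{equation}\label{eq:vjet}
\bar a(z):X\geq g_0-C(\Lambda+|q|).
\end{equation}
\end{step}

\begin{step}[Removal of the dependence on the gradient]
Let $B$ be a small closed ball about $x^1$. For $s>0$, let $(x,y)$ maximize $v(x)-\varphi(y)-|x-y|^2/(2s)$ over $(\bO\cap B)^2$. The maximum is non-negative and $v(y)\leq\varphi(y)$, so $|x-y|^2/(2s)\leq v(x)-v(y)$. Hence $q:=(x-y)/s$ obeys $|q|\leq C\Lambda$, and $x,y\to x^1$ as $s\to0$.

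Lemma \ref{lem:sums}(1) and \eqref{eq:sqrt} provide limiting jets $(q,X)$ of $v|_{\bO}$ at $x$ and $(-q,Y)$ of $-\varphi|_{\bO}$ at $y$ with
\[
\bar a(x):X+\bar a(y):Y\leq C|x-y|/s+\Lambda\leq C\Lambda.
\]
The non-exit condition at points of $\Sigma$, and calculus at points of $\sO$, show that
\[
\bar a(y):\big(D^2\varphi(y)+Y\big)+\langle\bar b(y),D\varphi(y)-q\rangle\geq0.
\]
Combining these inequalities with \eqref{eq:vjet} gives $\bar a(y):D^2\varphi(y)+\langle\bar b(y),D\varphi(y)\rangle\geq g_0-C\Lambda$.
\end{step}
Letting $s\to0$ proves the proposition.
\end{proof}

\begin{thm}[Boundary inequality for $C^1$ functions]\label{thm:C1}
If $\Sigma$ is non-exit, then every subsolution $u\in\fK_1$ of $Au\leq f$ obeys the boundary inequality.
\end{thm}

\begin{proof}
Let $u-\varphi$ have a local maximum at $x^0\in\Sigma$, let $p$ be as in \eqref{eq:strict}, and put $\ell(x)=\langle p,x\rangle$. Fix $\eps>0$. On a small neighborhood of $x^0$, the function $u-\ell$ is $\eps$-Lipschitz and obeys $L(u-\ell)\geq(cu-f-\langle b,p\rangle)(x^0)-\eps$ on $\sO$. Proposition \ref{prop:bounded}, with test function $\varphi-\ell$, gives $L\varphi(x^0)\geq(cu-f)(x^0)-(1+C)\eps$. Let $\eps\to0$.
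\end{proof}

\part{Lipschitz subsolutions and Lipschitz boundaries}\label{part:Lip}

\section{The boundary inequality for Lipschitz functions}\label{sec:Lip}
For a Lipschitz function, the error in Proposition \ref{prop:bounded} cannot be made small by subtracting a linear function. We instead examine a jet at which the inequality fails by almost the largest possible amount.

\subsection{Almost extremal jets}\label{subsec:extremal}
We use the following setting here and in Section \ref{sec:criterion}. Let $U\subset\RR^m$ be open, let $E\subset Z\subset U$ be relatively closed, and let $u\in C(Z)$. Let $a\geq0$, $b$, and $g$ be bounded on $Z$ and continuous at each point of $E$, with $a|_E$ Lipschitz. The \emph{defect} of a jet $(p,X)$ of $u$ at $x$ is
\[
\sD(x,p,X):=(g-a:X-\langle b,p\rangle)_*(x).
\]
If it is positive, we call the jet and the point \emph{bad}. Assume that all bad points lie in $E$. Assume also that, for a constant $C_1>0$ and a set of indices $J\subset\{1,\dots,m\}$, every jet obeys
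\begin{equation}\label{eq:bounds}
\sD(x,p,X)\leq C_1\qquad\hbox{and}\qquad p_j\geq-C_1,\quad\forall\,j\in J.
\end{equation}

Suppose that bad points exist. Let $x^0$ be one at which $\rank a$ takes its largest value, $r$, among bad points. Let $B\subset U$ be any closed ball about $x^0$ so small that $\rank a\geq r$ on $E\cap B$. Then
\[
F:=\{x\in E\cap B:\rank a(x)=r\}
\]
is compact and contains all bad points of $B$. By \eqref{eq:gap}, $\sqrt a$ is Lipschitz on $F$.

\begin{lem}[Dichotomy]\label{lem:dichotomy}
There are positive constants $\Delta,\mu,C$ such that, for every $\eps>0$, there are a point $x^1\in E$ interior to $B$, a vector $\beta$ with $|\beta|\leq C$, and $\varphi\in C^2$ with the following properties. The function $w=u-\varphi$ has a strict local maximum, equal to zero, at $x^1$, and $(g-L\varphi)(x^1)\geq2\Delta$. Every limiting jet $(q,Y)$ of $w$ with $|q|<1$, at a point $x$ sufficiently near $x^1$, obeys at least one of
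\begin{gather}
\alpha:Y\geq\Delta-C|q|\quad\hbox{for some limit value $\alpha$ of $a$ at }x,\tag{G}\\
x\in F\quad\hbox{and}\quad a(x):Y+\langle\beta,q\rangle\geq\mu\sum_{j\in J}q_j^2-\eps.\tag{B}
\end{gather}
\end{lem}

\begin{proof}
Put $\theta(p)=\tau\sum_{j\in J}\log(2+C_1+p_j)$, which is non-negative on jets, and
\[
4\Delta:=\sup\big\{\sD(x,p,X)-\theta(p)-N|x-x^0|^2\big\},
\]
where the supremum is over all jets at points of $B$. Fix $\tau>0$ so small that a bad jet at $x^0$ gives a positive value. Fix $N$ so large that $N|x-x^0|^2>C_1$ on $\partial B$. Then $0<4\Delta\leq C_1$.

Choose a jet $(p^1,X^1)$, at a point $x^1$, whose value exceeds $4\Delta-\min\{\eps/2,2\Delta\}$. Its defect is at least $2\Delta$, so $x^1\in E$. Also, $x^1$ is interior to $B$ and $\theta(p^1)\leq C_1$. The last bound confines $p^1_j$, for $j\in J$, to a fixed interval. Hence there is $\mu>0$, independent of $\eps$, such that
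\begin{equation}\label{eq:concave}
\theta(p^1+q)-\theta(p^1)\leq\langle D\theta(p^1),q\rangle-\mu\sum_{j\in J}q_j^2,\qquad|q|\leq1.
\end{equation}
Let $\varphi$ realize this jet with a strict maximum equal to zero, and put $\beta=b(x^1)+D\theta(p^1)$.

Both alternatives pass to limits, so it suffices to treat a jet $(q,Y)$ of $w$ at $x$. Then $(D\varphi(x)+q,D^2\varphi(x)+Y)$ is a jet of $u$. If it is not bad, (G) holds, because $g-L\varphi\geq\Delta$ near $x^1$. If it is bad, then $x\in F$, and its value in the supremum exceeds that of $(p^1,X^1)$ by at most $\eps/2$. By continuity at $x^1$, this gives
\[
-a(x):Y-\langle b(x^1),q\rangle-\theta(p^1+q)+\theta(p^1)\leq\eps
\]
for $x$ near $x^1$, uniformly in $|q|\leq1$. Now (B) follows from \eqref{eq:concave}.
\end{proof}

\subsection{Countably Lipschitz boundaries}

\begin{thm}[Boundary inequality for Lipschitz functions]\label{thm:Lip}
If $\Sigma$ is non-exit and countably Lipschitz, then every subsolution $u\in\fK_{\Lip}$ of $Au\leq f$ obeys the boundary inequality.
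\end{thm}

\begin{proof}
Let $U$ be a small neighborhood of a point of $\Sigma$, in which $\sO=\{x_d>\gamma(x')\}$ and $u$ is $\Lambda$-Lipschitz. Take $Z=\bO\cap U$, $g=cu-f$, and $J=\{d\}$. All bad points lie in $\Sigma$, and the defect is bounded above by Proposition \ref{prop:bounded}. Since $x+te_d\in\bO$ for $x\in Z$ and small $t>0$, every jet has $p_d\geq-\Lambda$. Thus \eqref{eq:bounds} holds. Suppose that there is a bad point.

\setcounter{step}{0}
\begin{step}[Reduction to one Lipschitz graph]
Let $E$ be the closure in $U$ of the set of bad points. It is covered by countably many graphs of Lipschitz functions on $\RR^{d-1}$. By Baire's theorem, we may replace $U$ by an open subset, still containing bad points, in which
\begin{equation}\label{eq:cone}
|x_d-y_d|\leq\kappa|x'-y'|,\qquad\forall\,x,y\in E,
\end{equation}
for some $\kappa\geq1$. Apply Lemma \ref{lem:dichotomy} with $\eps=\mu\eta^2/8$, where $\eta>0$ is small. The constants $C$ below do not depend on $\eta$ or $s$.
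\end{step}

\begin{step}[Doubling with a vertical shift]
Put $Tz=(2\kappa z',z_d)$ and $\chi(t)=((t-1)^+)^3$. With $\rho$ from Lemma \ref{lem:rho} and $s>0$, define the $C^2$ function
\[
\Phi(x,y):=\frac{\eta}{2s}|T(x-y)-se_d|^2+\eta s\,\chi\big(\rho(x)/s\big).
\]
Let $(x,y)$ maximize $w(x)+w(y)-\Phi(x,y)$, with both points in a small compact neighborhood of $x^1$ in $Z$. Comparison with $(x^1,x^1)$ gives $\Phi(x,y)-w(x)-w(y)\leq\eta s/2$. Since $w\leq0$, it follows that $x,y\to x^1$ as $s\to0$, and
\begin{equation}\label{eq:location}
|T(x-y)-se_d|\leq s,\qquad|x-y|\leq2s,\qquad\rho(x)\leq2s.
\end{equation}
In particular, $|D\Phi(x,y)|\leq C\eta<1$. Let $(D_x\Phi,X)$ and $(D_y\Phi,Y)$ be the limiting jets from Lemma \ref{lem:sums}(1), applied with $s$ in place of its parameter $\eps$.
\end{step}

\begin{step}[At least one jet obeys (G)]
Adding the two inequalities gives $\alpha:X+\alpha':Y\geq\Delta-\eps-C\eta$ for some limit values $\alpha,\alpha'$ of $a$ at $x,y$. On the other hand, \eqref{eq:compare}, \eqref{eq:location}, and Lemma \ref{lem:rho} yield
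\[
\sG_{\alpha,\alpha'}\Phi=\frac\eta s\big|T(\sqrt\alpha-\sqrt{\alpha'})\big|^2+\eta\chi'\,\alpha:D^2\rho+\frac\eta s\chi''\langle\alpha D\rho,D\rho\rangle\leq C\eta.
\]
So $\Delta\leq C\eta+Cs$, which is false if $\eta$ is fixed small and $s$ is small.
\end{step}

\begin{step}[Both jets obey (B)]
Now $x,y\in F\subset E$, so the second term of $\Phi$ vanishes near $x$, and $D_x\Phi=-D_y\Phi=:q$. By \eqref{eq:cone} and \eqref{eq:location}, $|x_d-y_d|\leq s/2$, so $|q_d|\geq\eta/2$. When the two inequalities (B) are added, the terms with $\beta$ cancel. Since $\sqrt a$ is Lipschitz on $F$,
\[
\frac{\mu\eta^2}4\leq a(x):X+a(y):Y\leq\frac{C\eta}s|x-y|^2+Cs\leq Cs.
\]
This too is false for small $s$.
\end{step}
Hence there are no bad points.
\end{proof}

\section{The non-exit condition on a Lipschitz boundary}\label{sec:criterion}
The non-exit condition is a viscosity inequality for the function $\gamma$, and \eqref{eq:criterion} is the same inequality in the sense of distributions. We first show that the two senses agree.

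\subsection{Viscosity and distributional subsolutions}

\begin{thm}[Equivalence for Lipschitz functions]\label{thm:equivalence}
Let $U\subset\RR^m$ be open. Let $u:U\to\RR$ and $a:U\to\sS^+(m)$ be locally Lipschitz, and let $b$ and $g$ be continuous. Then $Lu\geq g$ in the viscosity sense if and only if
\begin{equation}\label{eq:dist}
Lu:=\Div(aDu)+\langle b-\Div a,Du\rangle\geq g\quad\hbox{as distributions on }U.
\end{equation}
\end{thm}

\begin{proof}
The statement is local, so we may assume that $U$ is a ball, that the coefficients are bounded, and that $u$ and $a$ are Lipschitz on $\RR^m$.

\setcounter{step}{0}
\begin{step}[The viscosity inequality implies \eqref{eq:dist}]
Fix $p\in\RR^m$ and define the semiconvex function
\[
v_s(x):=\max_y\{u(y)+\langle p,x-y\rangle-|x-y|^2/(2s)\}.
\]
At a.e. $x$, a maximizer obeys $y-x=s(Dv_s(x)-p)$. Lemma \ref{lem:sums}(2), \eqref{eq:sqrt}, and \eqref{eq:semiconvex} give
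\[
Lv_s\geq g-C|Dv_s-p|-o(1)
\]
as distributions on compact subsets of $U$ as $s\to0$, with $C$ independent of $p$. If $u$ is differentiable at $x$, the bounded vector $\xi=(y-x)/s$ maximizes $\langle Du(x)-p,\xi\rangle-|\xi|^2/2$ up to $o(1)$. So $Dv_s\to Du$ boundedly a.e., and $Lu-g\geq-C|Du-p|$. Thus $Lu-g$ is a measure with non-negative singular part, and its density is at least $-C|Du-p|$ a.e. Letting $p$ range over $\mathbb Q^m$ gives \eqref{eq:dist}.
\end{step}

\begin{step}[Set-up for the converse]
Assume \eqref{eq:dist}. For $\varphi\in C^2$ and $w=u-\varphi$, we have
\begin{equation}\label{eq:wdist}
\Div(aDw)\geq g-L\varphi-C|Dw|.
\end{equation}
The jets of $u$ have bounded gradients, so Lemma \ref{lem:energy} bounds their defects from above. We are therefore in the setting of Section \ref{subsec:extremal}, with $E=Z=U$ and $J=\{1,\dots,m\}$. Suppose that bad points exist, and let $x^0$ and $r$ be as there.

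Let the columns of the $m\times r$ matrix $P$ span the range of $a(x^0)$, and take the ball $B$ so small that $P^TaP>0$ on $B$. On $B$, put
\[
\sigma:=aP(P^TaP)^{-1/2},\qquad a_0:=\sigma\sigma^T,\qquad a':=a-a_0,
\]
with $a_0=0$ if $r=0$. These maps are Lipschitz. We have $a_0=\sqrt a\,\Pi\sqrt a$, where $\Pi$ is the orthogonal projection onto the range of $\sqrt aP$. So $a'\geq0$, and $a'=0$ on $F$. Since $a_0$ has constant rank, $\sqrt{a_0}$ is Lipschitz by \eqref{eq:gap}. Let $M>0$ be a Lipschitz constant for $a'$.

Apply Lemma \ref{lem:dichotomy} with $\eps=\mu\eta^2/4$, where $\eta>0$ is small. The constants $C$ below do not depend on $\eta$, although the neighborhood of $x^1$ in which we work does.
\end{step}

\begin{step}[Lipschitz envelopes]
Let $B'\subset B$ be a closed ball about $x^1$ on which $w<0$ except at $x^1$. Define
\[
W_k(x):=\max_{y\in B'}\{w(y)-k\eta|x-y|\}\quad(1\leq k\leq4),\qquad\rho_k:=\frac{W_k-W_{k+1}}\eta\quad(1\leq k\leq3).
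\]
Then $W_k$ is $k\eta$-Lipschitz, $W_k\geq w$ on $B'$, and $-k\eta|x-x^1|\leq W_k(x)<0$ for $x\neq x^1$. Each $\rho_k$ is non-negative and $7$-Lipschitz. From now on $k\in\{1,2,3\}$. A maximizer $y$ for $W_k(x)$ obeys $|x-y|\leq|x-x^1|$. Using $y$ as a competitor for $W_{k+1}$ and $W_{k-1}$, we get
\begin{equation}\label{eq:interlace}
\rho_k(x)\leq|x-y|,\qquad\hbox{and}\qquad|x-y|\leq\rho_{k-1}(x)\quad\hbox{if }k\geq2.
\end{equation}
Put $G_1=\varnothing$ and
\[
G_{k+1}:=\{|a'|>M\rho_k\},\qquad a_k:=a_0+\big(1-M\rho_k/|a'|\big)^+a',
\]
where the last term is zero if $a'=0$. Then $a_k\geq a_0$ is $C$-Lipschitz, $|a-a_k|\leq M\rho_k$, and $a_k=a_0$ off $G_{k+1}$. In particular, $|\Div(a_k-a_0)|\leq C\one_{G_{k+1}}$ a.e. We claim that, as distributions near $x^1$,
\begin{equation}\label{eq:key}
\Div(a_kDW_k)+\langle\beta-\Div a_0,DW_k\rangle\geq R_k:=\frac{\mu\eta^2}2+\frac\Delta2\one_{G_k}-C\eta\one_{G_{k+1}}.
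\end{equation}
\end{step}

\begin{step}[Proof of \eqref{eq:key} where $W_k>w$]
On this open set the maximizers $y$ stay away from $x$ locally, so $W_k$ is locally semiconvex. At a.e. $x$, apply Lemma \ref{lem:sums}(2) with $\Phi=k\eta|x-y|$. We obtain a limiting jet $(q,Y)$ of $w$ at $y$, with $q=DW_k(x)$ and $|q|=k\eta$, such that up to an arbitrarily small error
\[
a_k(x):D^2W_k(x)\geq a(y):Y-Q,\qquad Q:=k\eta\,\frac{\big|\sqrt{a_k(x)}-\sqrt{a(y)}\big|^2}{|x-y|}.
\]
By \eqref{eq:interlace}, $|a_k(x)-a(y)|\leq C|x-y|$. So $Q\leq C\eta$ by \eqref{eq:sqrt}.

If the jet obeys (G), then $a_k:D^2W_k+\langle\beta,DW_k\rangle\geq\Delta-C\eta$, which exceeds $(\mu\eta^2+\Delta)/2$ for small $\eta$.

If the jet obeys (B), then $a'(y)=0$. Hence $|a'(x)|\leq M|x-y|$, and $x\notin G_k$ by \eqref{eq:interlace}. If also $x\notin G_{k+1}$, then $a_k(x)=a_0(x)$ and $a(y)=a_0(y)$, so $Q\leq C\eta|x-y|\leq\mu\eta^2/4$ near $x^1$. Therefore
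\[
a_k:D^2W_k+\langle\beta,DW_k\rangle\geq\mu\eta^2/2-C\eta\one_{G_{k+1}}.
\]
In view of \eqref{eq:semiconvex} and the bound on $\Div(a_k-a_0)$, the two cases give \eqref{eq:key} on $\{W_k>w\}$.
\end{step}

\begin{step}[Proof of \eqref{eq:key} across the contact set]
Put $z=W_k-w\geq0$. Since $W_{k+1}\geq w$, we have $|a-a_k|\leq M\rho_k\leq Mz/\eta$. Almost everywhere on $\{z=0\}$, we have $a_k=a$ and $DW_k=Dw$, so $|Dw|\leq3\eta$ there. By \eqref{eq:wdist}, near $x^1$,
\begin{equation}\label{eq:wnear}
\Div(aDw)+\langle\beta-\Div a_0,Dw\rangle\geq\Delta-C|Dw|,
\end{equation}
and the right side is at least $R_k$ a.e. on $\{z=0\}$.

Let $\psi\geq0$ be a test function and $\chi_t=\min\{1,(z/t-1)^+\}$. Test \eqref{eq:key} with $\psi\chi_t$, test \eqref{eq:wnear} with $\psi(1-\chi_t)$, and add. On the left side, the terms containing $D\chi_t$ sum to
\[
-\frac1t\int_{\{t<z<2t\}}\psi\,\langle a_kDz+(a_k-a)Dw,Dz\rangle\leq C_\eta\int_{\{0<z<2t\}}\psi,
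\]
where $C_\eta$ does not depend on $t$. This bound tends to zero with $t$. In the remaining terms $\chi_t\to\one_{\{z>0\}}$, and we obtain \eqref{eq:key}.
\end{step}

\begin{step}[Energy estimate]
If $V$ is a Lipschitz vector field and $\phi$ is Lipschitz with compact support, then
\[
\int\langle(DV)V-(\Div V)V,D\phi\rangle=\int\big((\Div V)^2-\tr((DV)^2)\big)\phi.
\]
This is an integration by parts for smooth $V$, and follows in general by mollification. Now $\Div(VV^T)=(DV)V+(\Div V)V$. Take $\phi=\psi^2/2$, apply Young's inequality to $2(\Div V)\psi\langle V,D\psi\rangle$, and sum over the columns $V$ of $\sigma$. As $\beta$ is constant, we find
\begin{equation}\label{eq:flow}
\int\langle\beta-\Div a_0,D\psi\rangle\psi\leq\int\langle a_0D\psi,D\psi\rangle+C\int\psi^2
\end{equation}
for every Lipschitz $\psi$ supported near $x^1$.

For small $h>0$, test \eqref{eq:key} with $\psi_k:=(h+W_k/(k\eta))^+$, which is supported near $x^1$. By \eqref{eq:flow} and $a_k\geq a_0$, the left side contributes at most $C\eta\int\psi_k^2\leq C\eta h\int\psi_k$. Hence, for all sufficiently small $h$,
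\begin{equation}\label{eq:chain}
\frac{\mu\eta^2}4\int\psi_k+\frac\Delta2\int_{G_k}\psi_k\leq C\eta\int_{G_{k+1}}\psi_k,\qquad k=1,2,3.
\end{equation}
\end{step}

\begin{step}[Conclusion]
Because $w\leq0$ on $B'$, the quotient $W_k/k$ is non-decreasing in $k$. So $\psi_1\leq\psi_2\leq\psi_3$, and the three inequalities \eqref{eq:chain} give
\[
\eta^2\int\psi_1\leq C\eta\int_{G_2}\psi_2\leq C\eta^2\int_{G_3}\psi_3\leq C\eta^3\int\psi_3.
\]
Put $I(h)=\int(h+W_1/\eta)^+$. Since $W_3\leq W_1$, we have $\int\psi_3\leq I(3h)$. Thus $I(h)\leq C\eta I(3h)$ for all small $h$. On the other hand, $I(h)\geq\int(h-|x-x^1|)^+$, which is a positive multiple of $h^{m+1}$. These bounds are incompatible as $h\to0$ if $\eta$ was fixed with $C\eta<3^{-m-1}$.
\end{step}
So there are no bad points, and $Lu\geq g$ in the viscosity sense.
\end{proof}

\subsection{The tangential Fichera function}

\begin{thm}[Explicit form of the non-exit condition]\label{thm:criterion}
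Let $d\geq2$ and let $\Sigma$ be Lipschitz. Then $\Sigma$ is non-exit if and only if \eqref{eq:criterion} holds.
\end{thm}

\begin{proof}
Work locally, with $\sO=\{x_d>\gamma(x')\}$ and $N=(-D\gamma,1)=|N|\vec n$. Put $\tilde a(x')=a(x',\gamma(x'))$, which is Lipschitz, and define $\tilde b$ likewise. Let $L'$ be the operator on $\RR^{d-1}$ with coefficients $\tilde a^{ij},\tilde b^i$ for $i,j<d$.

If $\Sigma$ is non-exit, the flows in Lemma \ref{lem:tangency} preserve $\Sigma$, so $\tilde aN=0$ wherever $\gamma$ is differentiable. We may therefore assume, for both implications, that $\tilde aN=0$ a.e.

\setcounter{step}{0}
\begin{step}[The distribution $L'\gamma$]
Regard $\tilde a$ as an extension of $a|_\Sigma$ independent of $x_d$. At a.e. point,
\[
\langle\Div_\Sigma a,\vec n\rangle=\langle\Div\tilde a,\vec n\rangle-\langle(D_{\vec n}\tilde a)\vec n,\vec n\rangle.
\]
The last term is zero because, with $\vec n$ frozen, the non-negative function $\langle\tilde a\vec n,\vec n\rangle$ vanishes at that point. Next, $\sum_{j<d}\tilde a^{ij}\gamma_{x_j}=\tilde a^{id}$ is Lipschitz. So, as distributions,
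\[
L'\gamma=\sum_{i<d}\tilde a^{id}_{x_i}-\sum_{i,j<d}\tilde a^{ij}_{x_j}\gamma_{x_i}+\sum_{i<d}\tilde b^i\gamma_{x_i}=\tilde b^d-|N|\,\fb_\Sigma.
\]
By Theorem \ref{thm:equivalence} for $-\gamma$, the inequality $\fb_\Sigma\geq0$ holds a.e. if and only if
\begin{equation}\label{eq:gamma}
L'\psi(x')\leq\tilde b^d(x')\quad\hbox{whenever $\psi\in C^2$ touches $\gamma$ from below at }x'.
\end{equation}
The non-exit condition implies \eqref{eq:gamma}, on taking $\varphi=\psi(x')-x_d$.
\end{step}

\begin{step}[Condition \eqref{eq:gamma} implies the non-exit condition]
Let $\varphi|_{\bO}$ have a local maximum at $x\in\Sigma$, put $p=D\varphi(x)$, and let $\xi$ be in the range of $a(x)$. The derivative of $y_d-\gamma(y')$ in the direction $\xi$ is $\langle N(y'),\xi\rangle$. This is $O(|y-x|)$ a.e., because $\tilde aN=0$. By Fubini's theorem and continuity, $\Sigma$ therefore contains points $x+t\xi+O(t^2)$ for small $t$ of both signs. Hence $\langle p,\xi\rangle=0$. If $p=0$, we also get $\langle D^2\varphi(x)\xi,\xi\rangle\leq0$, so $L\varphi(x)\leq0$.

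If $p\neq0$, then $p_d<0$, since $\bO$ contains a cone at $x$ with axis $e_d$. The level set of $\varphi$ through $x$ is then the graph of a $C^2$ function $\psi$ which touches $\gamma$ from below. Differentiating $\varphi(y',\psi(y'))=\varphi(x)$ twice and using $a(x)p=0$, we obtain $L\varphi(x)=|p_d|\,(L'\psi-\tilde b^d)(x')\leq0$.
\end{step}
This proves the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (1) implies (3) by Theorems \ref{thm:C1} and \ref{thm:weak}. If $\Sigma$ is countably Lipschitz, it implies (4) by Theorems \ref{thm:Lip} and \ref{thm:weak}. Each of (3) and (4) implies (2), and (2) implies (1) by Proposition \ref{prop:necessity}. The last assertion is Theorem \ref{thm:criterion}.
\end{proof}

\appendix
\section{Sharpness of the regularity hypotheses}\label{sec:counter}

\begin{thm}[Counterexamples]
Let $\omega$ be a modulus of continuity with $\omega(r)/r\to\infty$ as $r\to0$. In each of the following situations there are a bounded domain $\sO$, equal to the interior of its closure, a non-exit portion $\Sigma$, a constant $c>0$, and $u\in C^\infty(\sO)\cap C(\bO)$, such that $Au\leq0$ on $\sO$, $u\leq0$ on $\partial\sO\less\Sigma$, and $\sup u>0$.
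\begin{enumerate}
\item $\sO$ is an interval, $a(x)=x$, $b$ is continuous, and $u$ has modulus of continuity $\omega$.
\item $d=2$, $b=0$, and both $a$ and $u$ are Lipschitz on $\bO$.
\item $d=2$, $b=0$, $a$ has modulus of continuity $C\omega$ on $\bO$, and $u\in\fK_1$.
\end{enumerate}
\end{thm}

The domain in (2) and (3) is a thickened binary tree, whose shape was suggested by Rozendorn's bounded saddle surface \cite{Rozendorn}. The function $u$ is strictly convex along the edges, but its slope is halved at each branching and so stays bounded.

\begin{proof}
It suffices to find $u$ with $Lu\geq\mu>0$ and $\max_{\partial\sO\less\Sigma}u<\max_{\bO}u$. We then subtract a constant and take $c$ small.

\setcounter{step}{0}
\begin{step}[Item (1)]
Choose $r_k>0$ with $r_{k+1}\leq r_k/2$ and $\omega(r)\geq(k+3)r$ for $r\leq r_k$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put $V(t)=1+\sum_{k\geq1}\chi(t/r_k)$. Then $V$ is non-increasing, $V(0+)=\infty$, $|tV'|\leq C$, and
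\begin{equation}\label{eq:V}
rV(r)\leq\int_0^rV\leq\omega(r),\qquad0<r\leq r_1.
\end{equation}
Take $\sO=(0,r_1)$, $\Sigma=\{0\}$, $b=-1/V$, and $u(x)=-\int_0^xV$. Then $a(0)=b(0)=0$, so $\Sigma$ is non-exit. Also $Lu=1-xV'\geq1$, and $u$ has modulus $\omega$.
\end{step}

\begin{step}[The tree domain]
Identify $\RR^2$ with $\mathbb C$. Put $\lambda=1/10$, $\zeta_\pm=e^{\pm i\pi/3}$, and $S_\pm(z)=\zeta_\pm(1+\lambda(z+1))$. For small $h>0$, consider the three trapezoids
\[
\{-(t+is):0\leq t\leq1,\ |s|\leq h(11+9t)\},\qquad\{\zeta_\pm(t+is):0\leq t\leq1,\ |s|\leq h(11-9t)\}.
\]
Let $T$ be their union, with its three re-entrant corners smoothly rounded inside $B(0,1/4)$ so that the complement remains locally convex there. The boundary of $T$ consists of the segment $\Gamma=\{-1\}\times[-20h,20h]$, the segments $S_\pm\Gamma$, and three smooth arcs, which we call walls. Across $S_\pm\Gamma$, the walls of $S_\pm T$ continue those of $T$ along straight lines.

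Let $\hat T$ be the union of the images of $T$ under all finite compositions of $S_\pm$, including $T$ itself. It lies in the half-disk $H=\{\operatorname{Re}z\geq-1,\ |z+1|\leq5/2\}$. The half-disks $S_\pm H\subset H$ are disjoint, lie at positive distance from $\Gamma$, and meet $T$ only in $S_\pm\Gamma$. Let $\sO$ be the interior of $\hat T$. Then $\partial\sO$ consists of $\Gamma$, the walls, and the Cantor set $\sC=S_+\sC\cup S_-\sC$, and $\sO$ is the interior of its closure. Put $\Sigma=\partial\sO\less\Gamma$.

Any $x,y\in\hat T$ can be joined in $\hat T$ by a path of length at most $C|x-y|$. Indeed, by self-similarity we may assume that they do not lie in the same set $S_\pm\hat T$. Then either both lie in $T\cup S_+T\cup S_-T$, which is the closure of a Lipschitz domain, or $|x-y|$ is bounded below. In the latter case we use the finite intrinsic diameter of $\hat T$.
\end{step}

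\begin{step}[Item (2)]
Put $u_0(z)=6\operatorname{Re}z+|z|^2/2$. Choose a smooth function $k$ on $[0,1]$ with $k''>0$, $k(t)=3t+t^2/2$ for $t\leq1/2$, and $k'(t)=5+(t-1)/\lambda$ near $t=1$. This is possible because $k'(1/2)<5$. On $T$ let $u=u_0$, except on the parts $t\geq1/2$ of the last two trapezoids, where
\[
u\big(\zeta_\pm(t+is)\big):=k(t)+\chi(t)\Big(\mp3\sqrt3\,s+\frac{s^2}2\Big)+\big(1-\chi(t)\big)\frac{s^2}{2\lambda}.
\]
Then $u$ is smooth, and near $S_\pm\Gamma$ it equals $m+\lambda u_0\circ S_\pm^{-1}$, where $m=k(1)-\lambda u_0(-1)$. So the rule $u\circ S_\pm=m+\lambda u$ extends $u$ smoothly to $\hat T$.

On each trapezoid, let $\tau$ be the unit vector field pointing to the intersection of the two lines which contain its walls. By a partition of unity, choose a smooth, nowhere zero $a:T\to\sS^+(2)$ with $a\vec n=0$ on the walls and $a=\phi\,\tau\tau^T$ outside $B(0,1/3)$, where $\phi=1$ near $\Gamma$ and $\phi=\lambda$ near $S_\pm\Gamma$. The rule $a\circ S_\pm=\lambda R_\pm aR_\pm^T$, where $R_\pm$ is the rotation by $\pm\pi/3$, extends $a$ smoothly to $\hat T$.

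Where $u=u_0$, we have $a:D^2u=\tr a>0$. On the rest of $T$, $a:D^2u=\phi\,(k''+O(h))>0$ for small $h$. Since $a:D^2u$ is invariant under $S_\pm$, we get $Lu\geq\mu>0$ on $\sO$.

The gradients of $u$ and $a$ are bounded. By the previous step both functions extend to Lipschitz functions on $\bO$, with $a=0$ and $u=M:=m/(1-\lambda)$ on $\sC$. The portion $\Sigma$ is non-exit. Indeed, $L\varphi=0$ on $\sC$. At a wall point, the range of $a$ is the tangent line, and a segment of that line about the point lies in $\bO$. Finally, $u\leq-5$ on $\Gamma$ while $u(0)=0$.
\end{step}

\begin{step}[Item (3)]
Along the axes of the trapezoids, $u$ increases strictly toward $\sC$. So $v:=M-u$ is positive on $T$ for small $h$. Since $v\circ S_\pm=\lambda v$, we have $|a|\leq Cv$ on $\bO$. For small $\eps>0$, put
\[
\hat u:=-\int_0^vV(t)^{-\eps}\,dt,\qquad\hat a:=V(v)^\eps a,
\]
with $\hat a=0$ on $\sC$. The portion $\Sigma$ remains non-exit, $\hat u$ is a strictly increasing function of $u$, and
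\[
\hat a:D^2\hat u=a:D^2u+\eps\,\frac{V'(v)}{V(v)}\langle aDv,Dv\rangle\geq\mu-C\eps\geq\mu/2.
\]
The function $\hat u$ is smooth up to the walls. It obeys \eqref{eq:strict} with $p=0$ on $\sC$, because $V^{-\eps}(0+)=0$. So $\hat u\in\fK_1$.

Let $\Lambda\geq1$ be a Lipschitz constant for $v$, and let $r=|x-y|\leq r_1$. If $v(x),v(y)\leq2\Lambda r$, then $|\hat a(x)|+|\hat a(y)|\leq CrV(r)$, since $tV(t)^\eps$ is increasing. Otherwise $v(x)$ and $v(y)$ are comparable and at least $r$, and $|\hat a(x)-\hat a(y)|\leq CrV(r)$ follows from $|a|\leq Cv$ and $|tV'|\leq C$.
\end{step}
By \eqref{eq:V}, $\hat a$ has modulus of continuity $C\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABI} E. Abi Jaber, B. Bouchard, and C. Illand, \emph{Stochastic invariance of closed sets with non-Lipschitz coefficients}, Stochastic Process. Appl. \textbf{129} (2019), 1726--1748, arXiv:1607.08717.

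\bibitem{BCR} M. Bardi, A. Cesaroni, and L. Rossi, \emph{Nonexistence of nonconstant solutions of some degenerate Bellman equations and applications to stochastic control}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016), 842--861.

\bibitem{BJ} M. Bardi and R. Jensen, \emph{A geometric characterization of viable sets for controlled degenerate diffusions}, Set-Valued Anal. \textbf{10} (2002), 129--141.

\bibitem{BB} G. Barles and J. Burdeau, \emph{The Dirichlet problem for semilinear second-order degenerate elliptic equations and applications to stochastic exit time control problems}, Comm. Partial Differential Equations \textbf{20} (1995), 129--178.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, and P. R. Wolenski, \emph{Nonsmooth analysis and control theory}, Springer, 1998.

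\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DH} P. Daskalopoulos and R. Hamilton, \emph{Regularity of the free boundary for the porous medium equation}, J. Amer. Math. Soc. \textbf{11} (1998), 899--965.

\bibitem{EM} C. L. Epstein and R. Mazzeo, \emph{Degenerate diffusion operators arising in population biology}, Ann. of Math. Stud., vol. 185, Princeton University Press, 2013.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Feehan1} P. M. N. Feehan, \emph{Maximum principles for boundary-degenerate second-order linear elliptic differential operators}, Comm. Partial Differential Equations \textbf{38} (2013), 1863--1935, arXiv:1204.6613.

\bibitem{Feehan2} P. M. N. Feehan, \emph{Perturbations of local maxima and comparison principles for boundary-degenerate linear differential equations}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5275--5332, arXiv:1305.5098.

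\bibitem{Fichera} G. Fichera, \emph{On a unified theory of boundary value problems for elliptic-parabolic equations of second order}, Boundary problems in differential equations, Univ. of Wisconsin Press, 1960, pp. 97--120.

\bibitem{GMM} P. Graczyk, J. Ma{\l}ecki, and E. Mayerhofer, \emph{A characterization of Wishart processes and Wishart distributions}, Stochastic Process. Appl. \textbf{128} (2018), 1386--1404.

\bibitem{Ishii} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. \textbf{38} (1995), 101--120.

\bibitem{LBL} C. Le Bris and P.-L. Lions, \emph{Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients}, Comm. Partial Differential Equations \textbf{33} (2008), 1272--1317.

\bibitem{Lions} P.-L. Lions, \emph{A remark on Bony maximum principle}, Proc. Amer. Math. Soc. \textbf{88} (1983), 503--508.

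\bibitem{OR} O. A. Ole{\u\i}nik and E. V. Radkevi{\v c}, \emph{Second order equations with nonnegative characteristic form}, Plenum Press, 1973.

\bibitem{Preiss} D. Preiss, \emph{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. \textbf{91} (1990), 312--345.

\bibitem{Rozendorn} \`E. R. Rozendorn, \emph{The construction of a bounded, complete surface of nonpositive curvature}, Uspekhi Mat. Nauk \textbf{16} (1961), no. 2, 149--156.

\bibitem{Soner} H. M. Soner, \emph{Optimal control with state-space constraint. I}, SIAM J. Control Optim. \textbf{24} (1986), 552--561.

\bibitem{Zhu} X. Zhu, \emph{Local monotonicity and comparison without a boundary condition for degenerate Hamilton--Jacobi--Bellman equations}, arXiv:2612.11145.

\end{thebibliography}

\end{document}
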